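\documentclass[aps,prl,twocolumn,letterpaper,10pt]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts,mathptmx}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Approximate continuity of measurement outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	A measurement that always reproduces its own outcome collapses the quantum state.
	Here it is determined how much of this conclusion survives for an uncharacterized device whose consecutive outcomes differ with a probability of at most $\eps$.
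	For $n$ outcomes and dimension $d\geq4$, the worst-case diamond distance to an exact collapse equals $\min\{1,(\eps\min\{n,d\})^{1/4}\}$ up to universal constants.
	It is of order $\eps^{1/3}$ for qutrits, and of order $\eps^{1/2}$ for qubits and for classical devices of any size.
	The fourth root persists when the collapse may use fewer than $\lfloor d/4\rfloor$ additional levels, whereas $2d$ additional levels restore the square root.
	For non-degenerate devices, the projective form of the measurement and von Neumann's state update both follow with an error of the optimal order $\sqrt\eps+d\eps$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	The collapse of the wave function (CWF) has been tied to the repetition of measurements since the early days of quantum theory \cite{N32,L51}.
	Sperling \cite{S18} formulated this link as a continuity of measurement outcomes (CMO): two observations agree when the delay between them vanishes.
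	For a non-degenerate projective measurement in finite dimensions, he showed that the CMO is equivalent to the CWF, and he derived tests of quantum coherence on this basis; see also Ref. \cite{CGSSB19}.
	The structure of exactly repeatable measurements is also understood for general instruments \cite{DL70,O84,BGL95,MML23}.

	No experiment, however, can establish that two outcomes always agree.
	Only a small rate of disagreement is accessible, and this rate is a common benchmark for mid-circuit measurements \cite{H24}.
	It is therefore necessary to know whether an approximate CMO implies an approximate CWF.
	Earlier studies of approximate repeatability address the finite resolution of continuous observables \cite{BGL95,CHT06}.
	Other approaches compare a device with a prescribed ideal instrument \cite{MGW23} or certify it through Bell tests with further devices \cite{SXC26}.

	Two stability theorems come closest to this question.
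	Extending Ref. \cite{KV11}, de la Salle \cite{dlS21} proved that almost orthogonal effects are close to projectors.
	His bound refers to one fixed state and does not involve the state update.
	Following a question of Kitaev \cite{K24}, Li, Lin, and Ragone \cite{LLR26} proved that a channel with a small defect $\|\Lambda^2-\Lambda\|_\diamond$ is close to an idempotent channel, with the optimal exponent $1/3$.
	Their constant depends on the number of slow modes, and they showed that some such dependence is unavoidable.
	That theorem requires the entire output state to be reproduced.
	The CMO is weaker because it concerns only the displayed outcome; even an exactly repeatable device may rotate the state within an eigenspace on every use.

	In this work, the distance to a collapse is bounded in terms of the rate of disagreement alone, for arbitrary instruments and all input states.
	Matching examples fix the joint dependence on the error, the number of outcomes, and the dimension up to universal constants.
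	The generic exponent is found to be $1/4$, so neither a square-root law nor the cube-root law of Ref. \cite{LLR26} holds for the CMO.
	The equivalence in Ref. \cite{S18} is recovered as the error-free, non-degenerate case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	To state the results, a device on a Hilbert space $\cH$ of dimension $d$ is described by an instrument $\cI$.
	It consists of $n$ completely positive maps $\cI_x$ whose sum preserves the trace, and its effects are $E_x=\cI_x^\ast(1)$.
	Any evolution during the delay is counted as a part of the device.
	The violation of the CMO is the largest probability that two consecutive outcomes differ,
	\begin{align}
		\label{eq:error}
		\eps(\cI)=\sup_\rho\sum_x\tr[(1-E_x)\cI_x(\rho)].
	\end{align}

	An instrument $\cJ$ with effects $F_x$ is called a collapse if
	\begin{align}
		\label{eq:collapse}
		\cJ_x(\rho)=\Pi_x\cJ_x(\rho)\Pi_x
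	\end{align}
	for all $x$ and $\rho$, where $\Pi_x$ projects onto the eigenspace of $F_x$ for the eigenvalue one.
	From $\sum_yF_y=1$, it follows that $F_y\Pi_x=0$ for $y\neq x$, so these eigenspaces are mutually orthogonal.
	Because each term in Eq. \eqref{eq:error} is non-negative, $\eps(\cJ)=0$ is equivalent to Eq. \eqref{eq:collapse}.
	This is the known exact equivalence \cite{BGL95,MML23}.
	If there are $d$ non-zero effects, each $\Pi_x$ has rank one, and $\cJ_x(\rho)=\Pi_x\rho\Pi_x$ is von Neumann's rule.

	Instruments are compared in the diamond distance,
	\begin{align}
		D(\cI,\cJ)=\frac12\sup_\rho\sum_x\big\|[(\cI_x-\cJ_x)\otimes\mathrm{id}](\rho)\big\|_1,
	\end{align}
	where $\rho$ is a state of $\cH$ and a reference system.
	Pure inputs suffice, $D$ does not increase under subsequent channels, and $\|\kb\psi\psi-\sigma\|_1\leq2(1-\langle\psi|\sigma|\psi\rangle)^{1/2}$ holds for normalized states \cite{W18}.
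	In the spirit of flexible stability in group theory \cite{BL20}, the collapse may act on a larger space $\cH\oplus\cA$ with $\dim\cA\leq k$, while the inputs in $D$ remain in $\cH$.
	Replacing the second and then the first use of $\cI$ by a collapse $\cJ$ shows that $\eps(\cI)\leq2D(\cI,\cJ)$.
	Thus, an approximate CWF implies an approximate CMO.

	The opposite direction is governed by
	\begin{align}
		\Delta_k(\eps,n,d)=\sup_{\cI}\inf_{\cJ}D(\cI,\cJ).
	\end{align}
	Here, $\cI$ has at most $n$ outcomes, a dimension of at most $d$, and $\eps(\cI)\leq\eps$, and $\cJ$ is a collapse with at most $k$ additional levels.
	Throughout, $n,d\geq2$ and $0<\eps\leq1$.
	With $m=\min\{n,d/(k+1)\}$, the main result reads
	\begin{align}
		\label{eq:main}
		\tfrac14\min\{1,(m\eps)^{1/4}\}\leq\Delta_k(\eps,n,d)\leq3(m\eps)^{1/4}
	\end{align}
	for all $d\geq4(k+1)$.
	For $k=0$, the two remaining dimensions obey
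	\begin{align}
		\label{eq:small}
		\Delta_0(\eps,n,2)\asymp\eps^{1/2}
		\quad\text{and}\quad
		\Delta_0(\eps,n,3)\asymp\eps^{1/3},
	\end{align}
	where $\asymp$ denotes equality up to universal factors.
	Sufficiently many additional levels remove all dependence on size,
	\begin{align}
		\label{eq:large}
		\tfrac12\sqrt\eps\leq\Delta_k(\eps,n,d)\leq\sqrt{8\eps}
		\quad\text{for }k\geq2d.
	\end{align}
	The upper bounds are proven first, and the examples for the lower bounds are given afterward.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	The construction of a nearby collapse combines a spectral truncation and a polar decomposition, as in Ref. \cite{dlS21}, with a gentle-measurement estimate \cite{W99}.
	Like the proofs in Ref. \cite{LLR26}, it modifies a Stinespring dilation.
	Accordingly, $\cI_x(\rho)=\tr_{\mathrm{env}}(L_x\rho L_x^\dag)$ is written with $L_x^\dag L_x=E_x$.
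	The $L_x$ are the components of an isometry $L$ from $\cH$ to $\cV=\bigoplus_x(\cH\otimes\cH_{\mathrm{env}})$.

	For $0<\delta<1$, let $P_x$ be the spectral projector of $E_x$ for the interval $(1-\delta,1]$, and let $\cK_x$ be its range.
	These subspaces of $\cH$ need not be orthogonal, so their external direct sum $\cK=\bigoplus_x\cK_x$ is considered.
	The maps $L_xE_x^{-1/2}$ on $\cK_x$ form a block-diagonal isometry $R:\cK\to\cV$.
	It defines
	\begin{align}
		W=R^\dag L\quad\text{and}\quad G=1-WW^\dag\geq0.
	\end{align}
	For $u\in\cK_x$, one finds
	\begin{align}
		\label{eq:diag}
		W^\dag u=E_x^{1/2}u,\quad
		\langle u|G|u\rangle=\langle u|(1-E_x)|u\rangle\leq\delta\|u\|^2.
	\end{align}
	The triangle inequality gives $\|G^{1/2}\sum_xu_x\|\leq\sqrt\delta\sum_x\|u_x\|$ for $u_x\in\cK_x$, and hence $\|G\|\leq n\delta$.
	Moreover, $\tr G\leq\delta\dim\cK$, and $\sum_x\tr E_x=d$ implies $\dim\cK<d/(1-\delta)$.
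	Let $\eta$ be the $(k+1)$th largest eigenvalue of $G$, with $\eta=0$ if $\dim\cK\leq k$.
	Then
	\begin{align}
		\label{eq:eta}
		\eta\leq\min\left\{\|G\|,\frac{\tr G}{k+1}\right\}\leq\frac{m\delta}{1-\delta}.
	\end{align}
	It is now shown that some collapse with at most $k$ additional levels satisfies
	\begin{align}
		\label{eq:master}
		D(\cI,\cJ)\leq\sqrt\eta+\sqrt{(2/\delta+4)\eps}.
	\end{align}
	This is trivial if $\eta=1$.
	It is also trivial if all $P_x$ vanish, since then $\eps\geq\delta$.
	Both cases are excluded from here on.

	In the first step, the additional levels remove the largest eigenvalues of $G$.
	Let $Q$ project onto $k$ leading eigenvectors of $G$, with $Q=1$ if $\dim\cK\leq k$.
	The operator $Z=(1-LL^\dag)R$ obeys $Z^\dag Z=G$, so $ZQ$ and $Z(1-Q)$ have orthogonal ranges.
	The range of $ZQ$ is chosen as $\cA$.
	It is orthogonal to the range of $L$, and thus $\tilde L(\psi\oplus a)=L\psi+a$ is an isometry from $\cH\oplus\cA$ to $\cV$.
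	For $\tilde W=R^\dag\tilde L$, this yields $\tilde W\tilde W^\dag=WW^\dag+GQ=1-\tilde G$, where $\tilde G=G(1-Q)$ has the norm $\eta$.

	In the second step, orthogonal subspaces with certain outcomes are created.
	The operators
	\begin{align}
		S=\tilde W^\dag(1-\tilde G)^{-1/2},\quad
		L'=RS^\dag+\tilde L(1-SS^\dag)
	\end{align}
	are isometries; for $L'$, this follows from $\tilde W(1-SS^\dag)=0$.
	They satisfy $L'S=R$ and
	\begin{align}
		\label{eq:overlap}
		\tilde L^\dag L'=S(1-\tilde G)^{1/2}S^\dag+1-SS^\dag\geq\sqrt{1-\eta}.
	\end{align}
	Let $\cI'$ be the instrument with the dilation $L'$, which maps states on $\cH\oplus\cA$ to states on $\cH$.
	Because $L'S=R$, it returns $x$ with certainty for inputs in $S\cK_x$.
	Equation \eqref{eq:overlap} bounds the overlap of the dilated outputs, which gives $D(\cI,\cI')\leq\sqrt\eta$.

	Each subspace is moved only slightly by $S$.
	Indeed, $G$ and $\tilde G$ commute, so $S^\dag W^\dag=(1-\tilde G)^{-1/2}(1-G)\geq1-G$.
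	Expanding the square then shows $\|Su-W^\dag u\|^2\leq\langle u|G|u\rangle$.
	Together with Eq. \eqref{eq:diag} and $(1-E_x^{1/2})^2\leq1-E_x$, this implies
	\begin{align}
		\label{eq:move}
		\|Su-u\|^2\leq4\langle u|(1-E_x)|u\rangle
		\quad\text{for }u\in\cK_x\subseteq\cH.
	\end{align}

	In the third step, the outputs are placed in these subspaces.
	Let $S_x$ denote $P_x$ followed by $S$ on the summand $\cK_x$.
	After an outcome $x$ with $P_x\neq0$, the correction $\cC$ acts as
	\begin{align}
		\sigma\mapsto S_x\sigma S_x^\dag+\tr[(1-P_x)\sigma]\,\tau_x,
	\end{align}
	where $\tau_x$ is a fixed state on $S\cK_x$.
	If $P_x=0$, it reports a fixed outcome $x_0$ with $P_{x_0}\neq0$ and prepares $\tau_{x_0}$.
	The instrument $\cJ=\cC\circ\cI'$ always repeats its outcome, so it is a collapse.
	Furthermore, $D(\cI,\cJ)\leq D(\cI,\cC\circ\cI)+\sqrt\eta$.

	To bound the remaining distance, a pure input $\psi$ is considered, with identities on the reference and the environment being implied.
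	Let $\Psi$ and $\Phi$ have the components $\Psi_x=L_x\psi$ and $\Phi_x=S_x\Psi_x$, and let
	\begin{align}
		p=\sum_x\|(1-P_x)\Psi_x\|^2,\quad
		q=\sum_x\langle\Psi_x|P_x(1-E_x)|\Psi_x\rangle.
	\end{align}
	Equation \eqref{eq:error} gives $\delta p+q\leq\eps$, and Eq. \eqref{eq:move} gives $\|\Phi-\Psi\|\leq\sqrt p+2\sqrt q$.
	The correction can be performed before $x$ is read out, with $\bigoplus_xS_x$ as one of its Kraus operators.
	The squared trace distance caused by $\cC$ is therefore at most
	\begin{align}
		\label{eq:gentle}
		1-|\langle\Psi|\Phi\rangle|^2\leq2-2\,\mathrm{Re}\langle\Psi|\Phi\rangle=p+\|\Phi-\Psi\|^2,
	\end{align}
	where $\|\Phi\|^2=1-p$ is used.
	The right-hand side does not exceed $(\sqrt{2p}+2\sqrt q)^2$.
	By the Cauchy-Schwarz inequality, this is at most $(2/\delta+4)(\delta p+q)$.
	Hence,
	\begin{align}
		\label{eq:correction}
		D(\cI,\cC\circ\cI)\leq\sqrt{(2/\delta+4)\eps},
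	\end{align}
	which completes the proof of Eq. \eqref{eq:master}.

	Only the threshold is left to be chosen.
	For $k\geq2d$, the value $\delta=1/2$ gives $\eta=0$ and the upper bound in Eq. \eqref{eq:large}.
	For $k<d$, one has $m\geq1$, and $\mu=(m\eps)^{1/4}<1/3$ may be assumed because $D\leq1$.
	Inserting $\delta=\mu^2/m<1/9$ into Eqs. \eqref{eq:eta} and \eqref{eq:master} results in
	\begin{align}
		D(\cI,\cJ)\leq\big(\sqrt{9/8}+\sqrt{22/9}\big)\mu<3\mu.
	\end{align}
	This proves the upper bound in Eq. \eqref{eq:main}, in fact for all $k<d$.
	For $k=0$, the argument needs only $\eta=\|G\|\leq n\delta$.
	The bound $3(n\eps)^{1/4}$ consequently holds in infinite dimensions too.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	A stronger conclusion is available in the non-degenerate setting of Ref. \cite{S18}.
	An outcome is called essential if some input produces it with a probability above one half, i.e., $\lambda_x=\|E_x\|>1/2$.
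	Since $1-E_x\geq1-\lambda_x$, Eq. \eqref{eq:error} implies $\sum_x(1-\lambda_x)E_x\leq\eps$.
	Therefore,
	\begin{align}
		\label{eq:essential}
		\lambda_x\geq1-2\eps\ \text{ for essential }x,\quad
		\sum_{x\text{ not essential}}E_x\leq2\eps.
	\end{align}
	Suppose that the device has $n=d$ outcomes, all of them essential.
	Then there is an orthonormal basis $\{u_x\}$ whose von Neumann measurement $\cJ$ obeys
	\begin{align}
		\label{eq:vN}
		D(\cI,\cJ)\leq\sqrt{8\eps}+4d\eps.
	\end{align}
	The effects are not assumed to be projectors here.

	For the proof, $d\eps<1/4$ may be assumed.
	Let $v_x$ be a leading unit eigenvector of $E_x$, and let $B=\sum_x\lambda_x\kb{v_x}{v_x}\leq1$.
	All other eigenvalues of all effects add up to $\kappa=\tr(1-B)\leq2d\eps<1/2$.
	The above construction with $\delta=1/2$ and $k=0$ thus has $P_x=\kb{v_x}{v_x}$, $W^\dag W=B$, and the unitary $S=B^{-1/2}W^\dag$.
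	The vectors $u_x=\lambda_x^{1/2}B^{-1/2}v_x$ form an orthonormal basis.
	The instrument $\cC\circ\cI$ measures $\{E_x\}$ and prepares $u_x$, and it is within $\sqrt{8\eps}$ of $\cI$ by Eq. \eqref{eq:correction}.
	Because $E_x\geq B^{1/2}\kb{u_x}{u_x}B^{1/2}$, its output for $\rho$ equals the output of $\cJ$ for $B^{1/2}\rho B^{1/2}$ plus a positive term with a trace of at most $\kappa$.
	In addition, $\|\rho-B^{1/2}\rho B^{1/2}\|_1\leq2\|1-B^{1/2}\|\leq2\kappa$.
	Both statements hold with a reference system, so $D(\cC\circ\cI,\cJ)\leq3\kappa/2$, and Eq. \eqref{eq:vN} follows.

	As a consequence, the coherence test of Ref. \cite{S18} no longer requires an ideal first measurement.
	Let $P'(y)$ and $P(y)$ be the statistics of any later measurement with and without a prior use of the device.
	If $\rho_{\mathrm{diag}}$ is the diagonal part of the input $\rho$ in the basis $\{u_x\}$, the triangle inequality yields
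	\begin{align}
		\|\rho-\rho_{\mathrm{diag}}\|_1\geq\sum_y|P(y)-P'(y)|-2\sqrt{8\eps}-8d\eps.
	\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	Relation \eqref{eq:essential} also leads to the upper bounds in Eq. \eqref{eq:small}.
	Let $d\leq3$.
	It suffices to treat $\eps$ below a small universal constant, so that the number $\nu$ of essential outcomes lies between $1$ and $d$.
	For $\nu=1$, the essential effect is at least $1-2\eps$.
	For $\nu=d$, all eigenvalues other than the $d$ leading ones add up to at most $2d\eps$.
	In both cases, $\delta=1/2$ gives $\eta\leq2d\eps$, and Eq. \eqref{eq:master} is of order $\sqrt\eps$.
	This settles the qubit.

	For $d=3$ and $\nu=2$, let $\delta=\eps^{1/3}$, which implies $\dim\cK\in\{2,3\}$.
	If $\dim\cK=2$, then $\eta\leq\tr G\leq4\eps$, and Eq. \eqref{eq:master} is of order $\eps^{1/3}$.
	Otherwise, the essential outcomes can be labeled $0$ and $1$ such that $P_0=1-\kb vv$ has rank two.
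	From $E_0\leq1-E_1$, the smallest eigenvalue of $E_0$, which belongs to $v$, is at most $2\eps$.
	Thus, both $\|E_0-P_0\|$ and $\|E_0^{1/2}-P_0\|$ are at most $\delta$.

	In this last case, a simpler correction is used.
	After outcome $0$, the state is projected with $P_0$ and, upon failure, is reset into $\cK_0$.
	After outcome $1$, the same is done with $\kb vv$.
	Every other outcome counts as a failure and is replaced by outcome $1$ and the state $v$.
	The total failure probability is $p\leq2\eps$, because $\kb vv\leq2(1-E_0)$, $P_0\leq2E_0\leq2(1-E_1)$, and $1\leq2(1-E_x)$ for the other outcomes.
	By Eq. \eqref{eq:gentle}, the correction costs at most $\sqrt{2p}\leq2\sqrt\eps$.
	The corrected map for outcome $1$ is $\rho\mapsto\tr[(1-E_0)\rho]\kb vv$.
	Finally, $1-E_0$ is replaced by $\kb vv$ in this map, and $L_0$ is replaced by $L_0E_0^{-1/2}P_0$.
	Each operator changes by at most $\delta$ in norm, and the result is a collapse with the effects $P_0$ and $\kb vv$.
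	Its distance to $\cI$ is at most $2\sqrt\eps+3\delta/2$, as required.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	The same question can be posed in classical statistics.
	There, a device maps a configuration $i$ from a finite set to an outcome $x$ and a configuration $j$ with a probability $P(x,j|i)$, and $D$ is the largest total variation distance over $i$.
	For $\delta=\sqrt\eps<1/2$, the sets $X_x=\{i:P(x|i)>1-\delta\}$ are disjoint and not all empty.
	Conditioning on the outcome $x$ for inputs in $X_x$ costs at most $\delta$.
	The original device produces a pair $(x,j)$ with $j\notin X_x$ with a probability of at most $\eps/\delta$.
	Such an output is reset into $X_x$, with a change of the outcome only if $X_x$ is empty.
	The resulting device is exactly repeatable.
	This proves the upper bound in
	\begin{align}
		\label{eq:classical}
		\sqrt\eps\leq\Delta_0^{\mathrm{cl}}(\eps,n,d)\leq2\sqrt\eps
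		\quad\text{for }d\geq3,
	\end{align}
	where $d$ counts the configurations.

	For the lower bound, three configurations $e$, $g$, and $a$ suffice.
	The input $e$ yields $(1,g)$ with the probability $\sqrt\eps$, and the input $g$ yields $(0,a)$ with the probability $\sqrt\eps$.
	Otherwise, both yield $(1,e)$, while $a$ always yields $(0,a)$.
	The error is $\eps$.
	An exactly repeatable device either never produces $(1,g)$ or always reports $1$ for $g$, and each option costs $\sqrt\eps$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	The quantum examples turn these two small probabilities into amplitudes.
	They rely on the following observation about any collapse $\cJ$ at a distance $D=D(\cI,\cJ)$:
	\begin{align}
		\label{eq:angle}
		\cI_x(\rho)=w\kb\phi\phi\quad\Rightarrow\quad w\,\|(1-\Pi_x)\phi\|\leq D,
	\end{align}
	for a unit vector $\phi$.
	Namely, the difference of the two outputs, including the outcome register, is Hermitian and traceless, so its operator norm is at most $D$.
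	Multiplying its block $x$ by $1-\Pi_x$ removes the contribution of $\cJ$ and gives Eq. \eqref{eq:angle}.

	The first example measures in a fixed basis, but prepares $\phi_0=\sqrt{1-\eps}|0\rangle+\sqrt\eps|1\rangle$ and $\phi_1=\sqrt\eps|0\rangle+\sqrt{1-\eps}|1\rangle$ in place of $|0\rangle$ and $|1\rangle$.
	Its error is $\eps$.
	Since $\Pi_0\leq1-\Pi_1$, one gets
	\begin{align}
		\label{eq:sqrt}
		2\sqrt{\eps(1-\eps)}=\langle\phi_0|\phi_1\rangle\leq\|(1-\Pi_0)\phi_0\|+\|\Pi_0\phi_1\|\leq2D
	\end{align}
	for every $k$.
	Using this device with the error $\min\{\eps,1/2\}$ proves the lower bounds in Eq. \eqref{eq:large} and for the qubit.

	The main example has the outcomes $0,1,\ldots,r$ and the orthonormal basis $a,b,e_1,g_1,\ldots,e_r,g_r$.
	For $0<s\leq1/\sqrt2$, let
	\begin{align}
		\nonumber
		g&=r^{-1/2}\textstyle\sum_xg_x,&
		T&=1-(1-\sqrt{1-s^2})\kb gg,\\
		c&=(a+b)/\sqrt2,&
		\phi_x^\pm&=\sqrt{1-s^2}\,e_x\pm s\,g_x.
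	\end{align}
	Each outcome has two Kraus operators,
	\begin{align}
		\nonumber
		x\geq1:&\quad\kb{\phi_x^+}{e_x}\quad\text{and}\quad\kb{\phi_x^-}{g_x}T,\\
		\label{eq:example}
		x=0:&\quad\kb aa+s\kb bg\quad\text{and}\quad\kb cb.
	\end{align}
	The effects $E_x=\kb{e_x}{e_x}+T\kb{g_x}{g_x}T$ and $E_0=\kb aa+\kb bb+s^2\kb gg$ add up to the identity.
	Outcome $0$ is always repeated.
	Any other outcome fails to be repeated with the probability $s^2(1-t^2)$, where $t=\langle g_x|T|g_x\rangle$ obeys $t\geq1-s^2/r$ and $t^2\geq1-s^2\geq1/2$.
	Hence,
	\begin{align}
		\label{eq:exampleError}
		\eps(\cI)\leq2s^4/r.
	\end{align}
	This device is tensored with the identity channel on $N=k+1$ levels, which leaves the error unchanged and results in the dimension $(2r+2)N$.

	Suppose that a collapse with at most $k$ additional levels achieves $D<s/2$.
	For a unit vector $v\in\mathbb C^N$, the inputs $e_x\otimes v$ and $g_x\otimes v$ give the outcome $x$ with the probabilities $1$ and $t^2$, leaving the states $\phi_x^\pm\otimes v$.
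	Equation \eqref{eq:angle} then shows that $\|(1-\Pi_x)(\phi_x^\pm\otimes v)\|\leq2D\|v\|$ for all $v$.
	For any non-zero $\chi=\phi_x^+\otimes v+\phi_x^-\otimes v'$, the parallelogram law gives
	\begin{align}
		\nonumber
		\|\chi\|^2&=(1-s^2)\|v+v'\|^2+s^2\|v-v'\|^2\\
		\label{eq:span}
		&\geq s^2(\|v\|+\|v'\|)^2.
	\end{align}
	Therefore, $\|(1-\Pi_x)\chi\|\leq(2D/s)\|\chi\|<\|\chi\|$.
	This means that $\Pi_x$ is injective on a space of dimension $2N$, so $\rank\Pi_x\geq2N$ for $x=1,\ldots,r$.
	The effect $F_0$ vanishes on these orthogonal eigenspaces, which leaves
	\begin{align}
		\label{eq:rank}
		\rank F_0\leq(2r+2)N+k-2rN=3N-1.
	\end{align}

	A contradiction is obtained from the observable $Y=(\kb ab+\kb ba)\otimes1$, for which
	\begin{align}
		\cI_0^\ast(Y)=\big(s\kb ag+s\kb ga+\kb bb\big)\otimes1.
	\end{align}
	This operator has $3N$ eigenvalues with a modulus of at least $s$.
	All Kraus operators of $\cJ_0$ vanish on the kernel of $F_0$.
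	By Eq. \eqref{eq:rank}, the compression of $\cJ_0^\ast(Y)$ to $\cH$ thus has a rank below $3N$, and it annihilates a unit vector in the support of $\cI_0^\ast(Y)$.
	The two Hermitian operators consequently differ by at least $s$ in norm.
	However, their expectation values differ by at most $2D\|Y\|<s$.
	It follows that every admissible collapse has $D\geq s/2$.

	For $d\geq4N$, the choice $r=\min\{n-1,\lfloor d/(2N)\rfloor-1\}$ respects the limits on outcomes and dimension, and it satisfies $r\geq1$ and $m\leq6r$.
	With $s^4=\min\{r\eps/2,1/4\}$, Eq. \eqref{eq:exampleError} gives an error of at most $\eps$, and
	\begin{align}
		D\geq\tfrac12\min\{(m\eps/12)^{1/4},2^{-1/2}\}.
	\end{align}
	As $12^{1/4}<2$, this proves the lower bound in Eq. \eqref{eq:main}.

	Two variants without the level $b$ establish the remaining claims.
	The qutrit with the basis $a,e_1,g_1$ has the Kraus operators $\kb{\phi_1^+}{e_1}$ and $\sqrt{1-s}\,\kb{\phi_1^-}{g_1}$ for outcome $1$, and $\kb aa$ and $\sqrt s\,\kb a{g_1}$ for outcome $0$, where $s=\min\{\eps^{1/3},1/2\}$.
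	Its error is $s^3$.
	If $D<s/2$ for $k=0$, the argument of Eq. \eqref{eq:span} gives $\rank\Pi_1\geq2$, and thus $\rank F_0\leq1$.
	Then $F_0$ annihilates a state in the span of $a$ and $g_1$, for which the device reports $0$ with a probability of at least $s$.
	This contradiction shows that $D\geq s/2\geq\eps^{1/3}/4$ and completes Eq. \eqref{eq:small}.

	The non-degenerate variant has the basis $a,g_1,\ldots,g_r$ with $r=d-1$.
	Its Kraus operators are $\kb{g_x}{g_x}T$ for $x\geq1$, and $\kb aa$ and $s\kb ag$ for $x=0$.
	For $s^2=\min\{r\eps/2,1/3\}$, all outcomes are essential, and the error is at most $1-t^2\leq2s^2/r\leq\eps$.
	The rank-one effect $F_0$ of a von Neumann measurement annihilates a state in the span of $a$ and $g$, where $E_0\geq s^2$.
	Hence, $D\geq\min\{d\eps/4,1/3\}$.
	Together with Eq. \eqref{eq:sqrt}, this shows that both terms in Eq. \eqref{eq:vN} are necessary.

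%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

	In summary, the equivalence of the CMO and the CWF was extended to arbitrary imperfect instruments.
	Without additional levels, the optimal error was obtained, up to universal constants, for every dimension and every number of outcomes.
	Classical and quantum devices obey the same exact principle, but they differ in its robustness.
	A classical device is always within $2\sqrt\eps$ of a repeatable one.
	A binary measurement on four quantum levels can already be of order $\eps^{1/4}$ away from every collapse, and a device with $n$ outcomes on $2n$ levels can stay at a constant distance although its error is of order $1/n$.

	It was also found how much room is needed to avoid this loss.
	A square-root bound on a sufficiently large space is expected from Naimark's dilation and gentle measurement.
	Equations \eqref{eq:main} and \eqref{eq:large} show that a number of additional levels proportional to $d$ is both necessary and sufficient for it.

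	Some questions remain open.
	The numerical constants were not optimized, and the crossover for $k\geq1$ in the window $d/4<k+1\leq2d$ was not determined.
	Moreover, the collapse in Eq. \eqref{eq:collapse} specifies the eigenspace in which the system is left, and not the state within it.
	Even exact repetition cannot reveal more, so certifying the L\"uders rule for degenerate outcomes requires further observations, such as those in Ref. \cite{SXC26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
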